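# A short proof of the approximate capacity of the many-to-one Gaussian interference channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bresler, Parekh and Tse determined the capacity region of the Gaussian many-to-one interference channel with $K$ interferers to within $(2K+5)\log K$ bits per user. We give a short elementary proof. The converse is one telescoping sum. For achievability, a greedy scan assigns digit positions in base $\sqrt{-2}$ to the users, and every receiver treats interference as noise. The proof uses no high-dimensional lattice codes, no successive decoding and no analysis of corner points. It also lowers the gap of each interferer to $\log(K+1)+7.2$ bits. A separate last section reproves the companion one-to-many theorem, with gap $(0,1,\dots,1)$ in place of $(2K+1,1,\dots,1)$.

## 1. Introduction

Logarithms are to base 2, and $x^+=\max(x,0)$, taken coordinatewise for vectors.

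### The channel and the region

After rescaling, the complex many-to-one channel is
$$Y_0=X_0+X_1+\dots+X_K+Z_0,\qquad Y_i=X_i+Z_i\quad(1\le i\le K).$$
The input $X_i$ has average power at most $2^{b_i}$. The noises $Z_i\sim\mathcal{CN}(0,2^{a_i})$ are independent, and i.i.d. in time. In terms of the signal-to-noise and interference-to-noise ratios,
$$a_0=0,\quad b_0=\log\mathsf{SNR}_0,\qquad a_i=\log\frac{\mathsf{INR}_i}{\mathsf{SNR}_i},\quad b_i=\log\mathsf{INR}_i\quad(i\ge1).$$
Thus $b_i-a_i=\log\mathsf{SNR}_i$ for every $i$. Let $\mathcal C$ be the capacity region.

Call a nonempty set $S\subseteq\{1,\dots,K\}$ a *chain* if it can be relabelled as $\{1,\dots,m\}$ so that
$$b_0>0,\qquad a_1\le\dots\le a_m\le b_0,\qquad 0<b_1<\dots<b_m .$$
For a chain, put
$$F(S)=\sum_{i=1}^m(-a_i)^++\sum_{i=2}^{m}\big(b_{i-1}-a_i^+\big)^++\max(b_m,b_0).$$
Let $\mathcal O$ be the set of $r\in\mathbb R_{\ge0}^{K+1}$ such that $r_i\le\log(1+\mathsf{SNR}_i)$ for all $i$, and
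$$r_0+\sum_{i\in S}r_i\le F(S)+(m+2)\log(m+1)\qquad\text{for every chain }S,\ m=|S|.\tag{1}$$
This is exactly the region of [1, Lemma 13].

We have assumed that the gains are nonzero, which loses nothing. An interferer with $\mathsf{SNR}_i=0$ or $\mathsf{INR}_i=0$ lies in no chain and attains its single-user capacity without disturbing anyone, so it can be deleted. If $\mathsf{SNR}_0=0$ or no interferer remains, then $\mathcal C=\mathcal O$ is a box.

### Previous results

The main theorem of Bresler, Parekh and Tse [1, Theorem 15] says that $\mathcal C\subseteq\mathcal O$ and that every point of $\mathcal O$ is achievable to within $(2K+5)\log K$ bits per user. This expression vanishes at $K=1$, so the statement is to be read for $K\ge2$. Zhu and Gastpar [2] quote the gap of the journal version as $(3K+3)(1+\log(K+1))$.

The proof in [1] has three substantial parts:

- an exact capacity theorem for a deterministic model, proved by analysing the corner points of a polytope;
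- a layered scheme with high-dimensional lattice codes and successive decoding, which relies on Loeliger's lattice coding theorem;
- a converse whose side information uses $m$ auxiliary noises with tuned variances.

Sharper or simpler results are known for restricted gains [2, 3, 4, 5]. I know of no simpler proof, and no smaller gap, for arbitrary gains.

### What is new

Set
$$\kappa=\log(K+2)+0.6,\qquad \Delta_0=1+(K+1)\kappa,\qquad \Delta_i=\log(K+1)+7.2\quad(i\ge1).$$

**Theorem 1.** *For every $K\ge1$ and all gains, $\mathcal C\subseteq\mathcal O$, and $(r-\Delta)^+\in\mathcal C$ for every $r\in\mathcal O$.*

This implies the theorem of [1] with its stated constant. For $K\ge2$ and $i\ge1$ we have $\Delta_i\le\log K+7.8\le 9\log K$. For $K=2$ we have $\Delta_0=8.8<9$. For $K\ge3$ we have $2^\kappa\le1.6(K+2)\le K^2$, so $\Delta_0\le1+(2K+2)\log K$. All the gaps are also below $(3K+3)(1+\log(K+1))$ for every $K\ge1$.

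The main contribution is the proof. As a by-product, the interferers' gap falls from order $K\log K$ to order $\log K$. User 0's gap is still of order $K\log K$.

The proof uses Fano's inequality, the maximum-entropy property of the Gaussian, and the basic random coding bound [6, Ch. 6]:

> **Treating interference as noise.** If $X_0,\dots,X_K$ are independent, finitely valued and satisfy the power constraints, then $(I(X_i;Y_i))_{0\le i\le K}\in\mathcal C$.

This is Shannon's theorem applied to each user. With independent i.i.d. codebooks, each user sees a memoryless channel after averaging over the other codebooks.

**Credit.** The picture of signal levels, each given either to user 0 or to all the interferers, is from [1]. That paper treats one example with binary digits, and remarks that a general scheme of this kind would be more technical and give a larger gap. Discrete inputs were used for two users in [7, 8, 9]. The dithering step in Lemma 3 is due to Ozarow and Wyner [10]. Lemma 2 is a form of the classical packing–covering duality for intervals. The converse is a side-information argument in the style of [11, 12].

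## 2. The converse

The individual constraints are the single-user capacities. Fix a chain $S=\{1,\dots,m\}$. For $b>0$ we have $(-a)^++(b-a^+)^+=(b-a)^+$, so
$$F(S)=(-a_1)^++\sum_{i=2}^m(b_{i-1}-a_i)^++\max(b_m,b_0).\tag{2}$$

Consider a code of length $n$. In this section all signals are vectors of length $n$. Let $T_i=Z_0+X_1+\dots+X_i$, with $T_0=Z_0$. Since $Y_0$ is $X_0+T_m$ plus an independent term,
$$I(X_0;Y_0)\le h(X_0+T_m)-h(T_m).$$
For $1\le i\le m$, give $T_i$ to receiver $i$. Since $Y_i-T_i=Z_i-T_{i-1}$,
$$\begin{aligned}I(X_i;Y_i)&\le h(T_i,Y_i)-h(T_{i-1},Z_i)\\&\le h(T_i)-h(T_{i-1})+h(Z_i-T_{i-1})-h(Z_i).\end{aligned}$$
Adding these inequalities, the terms $h(T_i)$ telescope:
$$\sum_{i=0}^m I(X_i;Y_i)\le h(X_0+T_m)-h(Z_0)+\sum_{i=1}^m\big[h(Z_i-T_{i-1})-h(Z_i)\big].$$
By Fano's inequality and the Gaussian entropy bound, every achievable $r$ satisfies
$$\sum_{i=0}^m r_i\le\log\Big(1+\sum_{j=0}^m2^{b_j}\Big)+\sum_{i=1}^m\log\Big(1+2^{-a_i}+\sum_{j=1}^{i-1}2^{b_j-a_i}\Big).$$

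Bound the argument of each logarithm by its number of terms times its largest term. The largest terms contribute exactly (2). The numbers of terms contribute
$$\log\Big((m+2)\prod_{i=1}^m(i+1)\Big)\le(m+2)\log(m+1),$$
because $m+2\le(m+1)^2$. This proves (1), so $\mathcal C\subseteq\mathcal O$.

## 3. Two lemmas

A *run* of a finite set of integers is a maximal block of consecutive elements.

**Lemma 2 (greedy allocation).** *Let $L_0,\dots,L_K$ be finite intervals of integers, and let $d_1,\dots,d_K$ be nonnegative integers. There is a set $A\subseteq L_0$ with at most $K+1$ runs such that $|A\cap L_i|\le d_i$ for all $i\ge1$ and, for some $S\subseteq\{1,\dots,K\}$,*
$$|A|\ge\sum_{i\in S}d_i+\Big|L_0\setminus\bigcup_{i\in S}L_i\Big|.\tag{3}$$

*Proof.* Scan $L_0$ upwards. Accept $t$ into $A$ unless it lies in some $L_i$, $i\ge1$, that already contains $d_i$ accepted integers. Then $|A\cap L_i|\le d_i$. Once $L_i$ causes a rejection, the rest of $L_i$ is rejected too. So each run starts at $\min L_0$ or at some $1+\max L_i$, and there are at most $K+1$ runs.

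We prove (3) by induction on $|L_0|$. If $L_0$ is empty, take $S=\varnothing$. Otherwise let $t=\max L_0$.

If $t$ is accepted, keep the set $S$ that works for $L_0\setminus\{t\}$. The left side of (3) grows by one and the right side by at most one.

If $t$ is rejected because of $L_i$, then $L_0\setminus L_i$ is a shorter initial segment of $L_0$, and $|A|=|A\setminus L_i|+d_i$. Add $i$ to the set $S$ that works for this segment. ∎

For $t\in\mathbb Z$ let $\omega_t=(\sqrt{-2})^{\,t-1}$. A *digit at level $t$* is a term $\pm\omega_t$ with a random sign. Its power is $2^{t-1}$. The numbers $\omega_t$ and $\omega_{t+1}$ are perpendicular in $\mathbb C$, and $\omega_{t+2}=-2\omega_t$.

**Lemma 3 (reading digits).** *Let $V$ be a finite sum of digits at fixed levels, all at least $u$. Suppose each of the levels $u,\dots,v$ carries at most one digit, and let $\xi$ be the vector of signs on these levels. Then for every complex random variable $Y$,*
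$$H(\xi\mid Y)\le\log\Big(1+\frac{\mathbb E|Y-V|^2}{2^{u-1}}\Big)+0.6 .$$

*Proof.* Let $\Lambda_t=2\omega_t\mathbb Z+2\omega_{t+1}\mathbb Z$. Changing signs at levels $\ge t$ changes $V$ by an element of $\Lambda_t$. Suppose the lowest level at which two sign patterns differ is $t\le v$. Then their values of $V$ differ by an element of $\pm2\omega_t+\Lambda_{t+1}$. This element is nonzero, because $\Lambda_{t+1}=4\omega_t\mathbb Z+2\omega_{t+1}\mathbb Z$. So $V$ determines $\xi$, and it suffices to bound $H(V\mid Y)$.

Let $U$ be independent of $(V,Y)$ and uniform on the rectangle $\{x\omega_u+y\omega_{u+1}:-1\le x,y<1\}$. With $p=2^{u-1}$, the rectangle has area $4\sqrt2\,p$, and $\mathbb E|U|^2=(p+2p)/3=p$. The variable $V$ lies in a single coset of $\Lambda_u$, so the translates of the rectangle by the values of $V$ are disjoint. Hence
$$H(V\mid Y)+\log(4\sqrt2\,p)=h(V+U\mid Y)\le h(V-Y+U)\le\log\big(\pi e\,(\mathbb E|Y-V|^2+p)\big).$$
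Finally, $\log\big(\pi e/(4\sqrt2)\big)=0.594\ldots<0.6$. ∎

The levels above $v$ may carry any number of digits at no cost. This is where the interference is aligned.

## 4. Achievability

Fix $r\in\mathcal O$. For $0\le i\le K$, let $J_i=(a_i,b_i]$, which may be empty. Let $\ell_i=(b_i-a_i)^+$ be its length, and let $L_i=J_i\cap\mathbb Z$. An interval of length $\ell$ contains at least $\ell-1$ integers, so $|L_i|\ge\ell_i-1$. The individual constraints give $r_i\le\ell_i+1$.

Let $A$ be the set given by Lemma 2 for the positive integers
$$d_i=\big\lceil \ell_i-r_i+\log(K+1)+3\big\rceil\qquad(1\le i\le K).$$
With independent fair signs, take the inputs
$$X_0=\sum_{t\in A}\pm\,\omega_t,\qquad X_i=\sum_{t\in L_i\setminus A}\pm\,\omega_t\quad(i\ge1).$$
They satisfy the power constraints, since $\sum_{t\le b_i}2^{t-1}\le2^{b_i}$. It suffices to show that $I(X_i;Y_i)\ge r_i-\Delta_i$ for every $i$.

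**Receivers $i\ge1$.** Apply Lemma 3 to all the signs of $V=X_i$, with $Y=Y_i$ and $u=\lfloor a_i\rfloor+1$. The noise power is $2^{a_i}\le2\cdot2^{u-1}$, so
$$I(X_i;Y_i)\ge|L_i\setminus A|-\log3-0.6\ge(\ell_i-1)-d_i-2.2\ge r_i-\Delta_i .$$

**Receiver 0.** Let $\{u,\dots,v\}$ be a run of $A$, and note that $u\ge1$. Only user 0 has digits on these levels. Let $V$ be the sum of all users' digits at levels $\ge u$. Every level carries at most $K$ digits, so
$$\mathbb E|Y_0-V|^2\le1+K\sum_{t<u}2^{t-1}\le(K+1)2^{u-1}.$$
By Lemma 3, the signs on this run have conditional entropy at most $\kappa$ given $Y_0$. Summing over the runs,
$$I(X_0;Y_0)\ge|A|-\kappa\cdot(\text{number of runs of }A).\tag{4}$$

**The size of $A$.** Take an inclusion-minimal set $S$ satisfying (3). If $S=\varnothing$, then $A=L_0$, which has at most one run and at least $r_0-2$ elements. Then (4) gives $I(X_0;Y_0)\ge r_0-2-\kappa\ge r_0-\Delta_0$.

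Suppose now that $m=|S|\ge1$. Each $J_i$ with $i\in S$ meets $J_0$, and none is contained in another. Otherwise we could delete an index without increasing the right side of (3). Sorting these intervals by left endpoint therefore puts their right endpoints in strictly increasing order. So $S$ is a chain; label it $\{1,\dots,m\}$.

Consider the $m+1$ *holes*
$$(0,a_1],\quad(b_1,a_2],\quad\dots,\quad(b_{m-1},a_m],\quad(b_m,b_0],$$
some of which may be empty. They are disjoint subsets of $J_0\setminus\bigcup_{i\in S}J_i$. Let $G$ be their total length, so that they contain at least $G-(m+1)$ integers. Substituting $x^+=x+(-x)^+$ and $\max(b_m,b_0)=b_m+(b_0-b_m)^+$ in (2) gives
$$F(S)=\sum_{i\in S}\ell_i+G .$$
Hence, by (3) and the definition of $d_i$,
$$|A|\ge\sum_{i\in S}d_i+G-(m+1)\ge F(S)-\sum_{i\in S}r_i+m\log(K+1)+2m-1 .$$
Since $\log(m+1)\le m\le K$, we have $m\log(K+1)+2m\ge(m+2)\log(m+1)$. Constraint (1) now gives $|A|\ge r_0-1$. By (4),
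$$I(X_0;Y_0)\ge r_0-1-(K+1)\kappa=r_0-\Delta_0 .$$
This completes the proof of Theorem 1. ∎

## 5. Supplement: the one-to-many channel

This section is independent of the proof above. The one-to-many channel, with unit input powers and independent unit-variance noises, is
$$Y_0=\sqrt{\sigma_0}\,X_0+Z_0,\qquad Y_i=\sqrt{\sigma_i}\,X_i+\sqrt{\eta_i}\,X_0+Z_i\quad(1\le i\le K).$$
Order the users so that $\eta_1\le\dots\le\eta_K$, and set $\eta_0=0$. Put
$$q_j=\frac1{1+\eta_j},\qquad c_{j,i}=\log(1+\sigma_i+\eta_iq_j),\qquad c_j=\log(1+\sigma_0q_j).$$
All three are nonincreasing in $j$.

A *path* $P$ is a sequence $0=i_0<i_1<\dots<i_m\le K$ with $m\ge0$. Given $r$, its weight is
$$w(P)=\sum_{k=1}^m\big(c_{i_{k-1},i_k}-r_{i_k}\big).$$
Let $\mathcal O'$ be the set of $r\ge0$ with $r_i\le\log(1+\sigma_i)$ for all $i$, and $r_0\le w(P)+c_{i_m}$ for all paths. Under the standing assumption $1<\eta_1<\dots<\eta_K$ of [1], this is the region of [1, Theorem 20], where the gap is $(2K+1,1,\dots,1)$.

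**Theorem 4.** *The capacity region is contained in $\mathcal O'$. For every $r\in\mathcal O'$, the point $(r-(0,1,\dots,1))^+$ is achievable.*

The converse below is essentially that of [1]. The code is multilevel superposition, as in [1, 13]. We choose its rates by shortest paths, a device used for power control in [14].

*Converse.* Relabel a path as $0,1,\dots,m$, and consider a code of length $n$. Put $T_i=\sqrt{\eta_i}X_0+Z_i$ and $T^i=(T_1,\dots,T_i)$. Then
$$\begin{aligned}I(X_i;Y_i)&\le h(Y_i\mid T^{i-1})-h(T_i\mid T^{i-1})\qquad(1\le i\le m),\\ I(X_0;Y_0)&\le h(Y_0\mid T^m)+h(T^m)-(m+1)\,n\log\pi e .\end{aligned}$$
On adding, the entropies of the $T_i$ cancel by the chain rule. The estimate $\sqrt{\eta_j}\,q_jT_j$ of $X_0$, which is zero for $j=0$, has mean square error at most $q_j$ per symbol. Therefore
$$h(Y_i\mid T^{i-1})\le n(c_{i-1,i}+\log\pi e),\qquad h(Y_0\mid T^m)\le n(c_m+\log\pi e).$$
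Fano's inequality gives $r_0\le w(P)+c_m$.

*Achievability.* Fix $r\in\mathcal O'$, and note that $c_{j,i}\ge r_i$. Let $\phi_j$ be the minimum of $r_0$ and the weights of all paths ending at an index $\ge j$. Then $0=\phi_0\le\dots\le\phi_K\le\phi_{K+1}=r_0$. We claim that
$$r_0-\phi_j\le c_j\quad(0\le j\le K),\qquad r_i+\phi_i-\phi_j\le c_{j,i}\quad(1\le i\le K,\ 0\le j\le i).\tag{5}$$

Both inequalities are clear if $\phi_j=r_0$. Otherwise $\phi_j=w(P)$ for a path $P$ ending at some $k\ge j$. Then $r_0\le w(P)+c_k\le\phi_j+c_j$, which is the first inequality. For the second, if $k\ge i$ then $\phi_i=\phi_j$. If $k<i$, appending $i$ to $P$ gives $\phi_i\le\phi_j+c_{k,i}-r_i\le\phi_j+c_{j,i}-r_i$. This proves (5).

Each user $i\ge1$ uses an i.i.d. Gaussian codebook of rate $R_i=(r_i-1)^+$. User 0 splits its message into parts $M_1,\dots,M_{K+1}$, where $M_k$ has rate $\phi_k-\phi_{k-1}$, and sends $W_1+\dots+W_{K+1}$. The codeword $W_k$ is drawn i.i.d. $\mathcal{CN}(0,q_{k-1}-q_k)$, independently for each value of $(M_1,\dots,M_k)$. Here $q_{K+1}=0$.

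Receiver 0 decodes all the parts by joint typicality. Receiver $i$, if $R_i>0$, looks for the unique message of its own that is jointly typical with $Y_i$ for some value of $(M_1,\dots,M_i)$. Classify the false candidates by the number $j$ of initial parts that are correct. By the usual union bound (the packing lemma [6, Ch. 3]), the error probabilities vanish provided that
$$r_0-\phi_j<I(W_{j+1},\dots,W_{K+1};Y_0\mid W_1,\dots,W_j)=c_j$$
for $0\le j\le K$, and
$$R_i+\phi_i-\phi_j<I(X_i,W_{j+1},\dots,W_i;Y_i\mid W_1,\dots,W_j)=c_{j,i}-\log(1+\eta_iq_i)$$
for $0\le j\le i$ whenever $R_i>0$. Since $\eta_iq_i<1$, these conditions follow from (5) after an arbitrarily small reduction of the rates. (If $r_0=0$, receiver 0 has nothing to decode.) The capacity region is closed, so the theorem follows. ∎

## References

1. G. Bresler, A. Parekh, D. N. C. Tse, *The approximate capacity of the many-to-one and one-to-many Gaussian interference channels*, arXiv:0809.3554 (2008); IEEE Trans. Inf. Theory 56 (2010). Statement numbers refer to the arXiv version.
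2. J. Zhu, M. Gastpar, *Lattice codes for many-to-one interference channels with and without cognitive messages*, arXiv:1404.0273.
3. A. Jovičić, H. Wang, P. Viswanath, *On network interference management*, IEEE Trans. Inf. Theory 56 (2010).
4. V. S. Annapureddy, V. V. Veeravalli, *Gaussian interference networks: sum capacity in the low interference regime and new outer bounds on the capacity region*, arXiv:0802.3495.
5. A. Gnanasambandam, R. Chaluvadi, S. Bhashyam, *On the sum capacity of many-to-one and one-to-many Gaussian interference channels*, arXiv:1701.04971.
6. A. El Gamal, Y.-H. Kim, *Network Information Theory*, Cambridge University Press, 2011.
7. G. Bresler, D. Tse, *The two-user Gaussian interference channel: a deterministic view*, Eur. Trans. Telecomm. 19 (2008), 333–354.
8. A. Dytso, D. Tuninetti, N. Devroye, *Interference as noise: friend or foe?*, arXiv:1506.02597.
9. M. Qiu, Y.-C. Huang, J. Yuan, *Discrete signaling and treating interference as noise for the Gaussian interference channel*, arXiv:2006.00151.
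10. L. H. Ozarow, A. D. Wyner, *On the capacity of the Gaussian channel with a finite number of input levels*, IEEE Trans. Inf. Theory 36 (1990).
11. R. H. Etkin, D. N. C. Tse, H. Wang, *Gaussian interference channel capacity to within one bit*, arXiv:cs/0702045.
12. D. Tuninetti, *K-user interference channels: general outer bound and sum-capacity for certain Gaussian channels*, arXiv:1102.3235.
13. A. Raja, V. M. Prabhakaran, P. Viswanath, *The two user Gaussian compound interference channel*, arXiv:0801.3112.
14. C. Geng, N. Naderializadeh, A. S. Avestimehr, S. A. Jafar, *On the optimality of treating interference as noise*, arXiv:1305.4610.
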